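\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\title{Subwavelength resonances of one-dimensional acoustic media:\\
an elimination approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the capacitance matrix theorem for a chain of $N$
high-contrast acoustic resonators on the line, in the form stated by Huang, Li,
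Liu, and Shao. The theorem asserts that there are exactly $2N$ subwavelength
resonances when the complex density contrast tends to zero or to infinity, that
they are analytic in a power of the contrast, and that their expansions,
including the radiative damping, are given by the capacitance matrix. By forward
substitution in the matching conditions, we obtain an exact eigenvalue equation
for an analytic $N\times N$ matrix. Its eigenvalues split the problem into scalar
equations, which the implicit function theorem solves. The same argument gives
the eigenmodes and covers non-reciprocal chains.
\end{abstract}

\noindent\textbf{Key words.} Scattering resonance, subwavelength resonance,
capacitance matrix, asymptotic expansion, implicit function theorem

\smallskip
\noindent\textbf{MSC codes.} 34L20, 34E05, 15A18

\section{Introduction}
An inclusion whose material differs sharply from its surroundings can resonate at
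wavelengths far larger than its own size. The classical example is the Minnaert
resonance of an air bubble in water \cite{Minnaert,AFGLZ}. When several such
inclusions interact, their low resonant frequencies are governed by a finite
matrix, the capacitance matrix, and much of the mathematical theory of
subwavelength metamaterials rests on this fact.

For a finite chain on the line, the capacitance matrix theory is due to Feppon,
Cheng, and Ammari \cite{FCA}. Their proof uses Dirichlet-to-Neumann maps and the
asymptotic analysis of a variational problem posed on the resonators. Huang, Li,
Liu, and Shao \cite[Theorem~4.5]{HLLS} rederived the result from propagation
matrices, for a complex density contrast $\delta$ tending to $0$ or to $\infty$.
They multiply the matrices of all the layers and obtain a characteristic function
which, at $\delta=0$, has a zero of order $2N-1$ at the origin. Resolving this
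zero takes a combinatorial expansion of the matrix product, a second one for the
characteristic polynomial and two cofactors of the capacitance matrix, a Newton
polygon, and Rouch\'e's theorem. The characteristic function is also the starting
point of the later extensions to Fabry--P\'erot resonances in finite
\cite{PartI}, non-Hermitian \cite{NonHerm}, and periodic \cite{PartII} systems.
In \cite{PartII}, the two expansions are organized as sums over the matchings of
a graph.

One may ask whether the multiple zero has to be resolved at all. In this work, we
show that it does not. Only $N$ of the $4N$ matching conditions are singular as
$\delta\to0$, and each of them contains $1/\delta$ through the same ratio
$\omega^2/\delta$. We treat that ratio as an eigenvalue. The corresponding matrix
is regular at $\omega=\delta=0$, and all its eigenvalues are simple.

\subsection{Main results}
We study the resonance problem \eqref{eq:problem}, in which $k$ is the background
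wave number, $r$ is the ratio of wave speeds, and $\sigma=\delta/r$.

First, we show in Proposition \ref{prop:exact} that for small $k$ the problem is
exactly equivalent to
\[
 A(k,\sigma)\bm a=\frac{k^2}{\sigma}\,\bm a,\qquad \bm a\in\CC^N,
\]
where $A$ is analytic at $(0,0)$ and $A(0,0)$ is the generalized capacitance
matrix.

Second, we deduce Theorem \ref{thm:main}, which is \cite[Theorem~4.5]{HLLS} at
full strength. The small resonances are the solutions of the scalar equations
$k^2=\sigma\Lambda_i(k,\sigma)$, where the $\Lambda_i$ are the eigenvalues of $A$.
Solving these equations gives existence, the exact count, analyticity, and the
expansions together. The proof uses only linear algebra and the holomorphic
implicit function theorem. It needs no function spaces, no expansion of a
determinant or matrix product, and no separate counting of zeros.

Third, we read off the eigenmodes (Corollary \ref{cor:modes}) and treat
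non-reciprocal chains (Theorem \ref{thm:gauge}). The results of \cite{HLLS} on
resonances away from the origin are neither used nor reproved.

Several ingredients come from earlier work. A reduction to $N$ unknowns is already
made in \cite{FCA} by variational means, and the implicit function theorem is a
customary last step in this subject. Eliminating derivatives from transfer
relations in favor of nodal values is the Poincar\'e map of the Kronig--Penney
literature \cite{BFLT,MDM}. Solving a fixed point equation along each eigenvalue
branch of an energy-dependent matrix is familiar from the Feshbach--Schur method
\cite{DSS}. The duality $\delta\leftrightarrow r^2/\delta$ is due to \cite{HLLS}.
Our contribution is the choice of elimination, which confines the singularity to
the eigenvalue $k^2/\sigma$, and the short proof that results from it.

\subsection{Outlines}
Section \ref{sec:prelim} sets up the model, the matching conditions, and the
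duality. Section \ref{sec:char} constructs the matrix $A$. Section \ref{sec:sub}
proves the main theorem and describes the eigenmodes. Section \ref{sec:gauge}
treats non-reciprocal chains.

\section{Preliminaries}\label{sec:prelim}
In this section, we write the resonance problem as a finite linear system and
reduce large contrasts to small ones.

\subsection{Model setting}
Let $N\ge1$ and $x_1^-<x_1^+<\dots<x_N^-<x_N^+$. The resonators are the intervals
$D_j=(x_j^-,x_j^+)$, with union $D$, lengths $\ell_j=x_j^+-x_j^-$, and spacings
$s_j=x_{j+1}^--x_j^+$. The wave speed is $v>0$ outside $D$ and $v/r$ inside, where
$r>0$ is fixed. The ratio of the interior density to the exterior density is
$\delta\in\CC\setminus\{0\}$. For $\omega\in\CC$, put
\[
 k=\omega/v,\qquad \sigma=\delta/r .
\]
We call $\omega$ a \emph{resonance} if there is a continuous function
$u\not\equiv0$ on $\R$ such that
\begin{equation}\label{eq:problem}
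\begin{dcases}
 u''+k^2u=0 & \text{in }\R\setminus\overline D,\\
 u''+r^2k^2u=0 & \text{in }D,\\
 u'|_{\mathrm{int}}=\delta\,u'|_{\mathrm{ext}} & \text{at each }x_j^\pm,\\
 u'=-\ii ku & \text{in }(-\infty,x_1^-),\\
 u'=\ii ku & \text{in }(x_N^+,\infty).
\end{dcases}
\end{equation}
The subscripts denote limits from inside and from outside $D$. Constants solve
\eqref{eq:problem} when $k=0$, so $\omega^*=0$ is a resonance for every $\delta$.

\subsection{Matching conditions and duality}
The functions $c(y)=\cos(ky)$ and $S(y)=\sin(ky)/k$ are entire in $k$, with
\begin{equation}\label{eq:cS}
 c(y)=1+O(k^2),\qquad S(y)=y+O(k^2).
\end{equation}
Denote the boundary data of a solution by
\[
 a_j=u(x_j^-),\qquad b_j=u(x_j^+),\qquad
 p_j=u'|_{\mathrm{ext}}(x_j^-),\qquad q_j=u'|_{\mathrm{ext}}(x_j^+).
\]
Solving the differential equation on each bounded interval gives
\begin{equation}\label{eq:u}
 u(x)=\begin{cases}
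 c(y)\,a_j+\sigma S(y)\,p_j, & x\in D_j,\quad y=r(x-x_j^-),\\
 c(y)\,b_j+S(y)\,q_j, & x\in(x_j^+,x_{j+1}^-),\quad y=x-x_j^+.
 \end{cases}
\end{equation}
On the two half-lines, $u$ equals $a_1\e^{-\ii k(x-x_1^-)}$ and
$b_N\e^{\ii k(x-x_N^+)}$. Matching these pieces at the endpoints, we see that
\eqref{eq:problem} is equivalent, for every $k\in\CC$, to the $4N$ equations
\begin{subequations}\label{eq:match}
\begin{align}
 &p_1=-\ii ka_1,\qquad q_N=\ii kb_N, \label{eq:rad}\\
 &b_j=c(r\ell_j)\,a_j+\sigma S(r\ell_j)\,p_j, && 1\le j\le N, \label{eq:res}\\
 &a_{j+1}=c(s_j)\,b_j+S(s_j)\,q_j,\qquad
  p_{j+1}=c(s_j)\,q_j-k^2S(s_j)\,b_j, && 1\le j<N, \label{eq:gap}\\
 &c(r\ell_j)\,p_j-q_j=\frac{k^2}{\sigma}\,S(r\ell_j)\,a_j, && 1\le j\le N.
 \label{eq:flux}
\end{align}
\end{subequations}

The next lemma is part of \cite[Theorem~2.2]{HLLS}. The relation between
eigenmodes noted there can serve directly as its proof.

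\begin{lemma}\label{lem:dual}
The contrasts $\delta$ and $r^2/\delta$ have the same resonances.
\end{lemma}

\begin{proof}
We may assume $k\ne0$. Let $u\not\equiv0$ solve \eqref{eq:problem}, and set
$\tilde u=u'$ outside $D$ and $\tilde u=u'/\delta$ in $D$. Then $\tilde u$ is
continuous and satisfies the same differential equations and radiation
conditions. Its derivative is $-k^2u$ outside $D$ and $-(r^2/\delta)k^2u$ in $D$.
Hence $\tilde u\not\equiv0$, and the continuity of $u$ gives the transmission
condition with contrast $r^2/\delta$. The converse follows because
$\delta\mapsto r^2/\delta$ is an involution.
\end{proof}

\section{Characterization of resonant frequencies}\label{sec:char}
We now eliminate every unknown except $\bm a=(a_1,\dots,a_N)^\top$. Define real
symmetric matrices $V$, $C$, and $B$ by
\begin{equation}\label{eq:VCB}
 \bm a^\top V\bm a=r\sum_{j=1}^N\ell_ja_j^2,\qquad
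 \bm a^\top C\bm a=\sum_{j=1}^{N-1}\frac{(a_{j+1}-a_j)^2}{s_j},\qquad
 \bm a^\top B\bm a=a_1^2+a_N^2 .
\end{equation}
For $N=1$, this means $C=0$ and $B=2$. The \emph{generalized capacitance matrix},
normalized as in \cite{HLLS}, is $\mathcal C=V^{-1}C$.

\begin{proposition}\label{prop:exact}
There is an $N\times N$ matrix $A(k,\sigma)$, analytic in a neighborhood of
$(0,0)\in\CC^2$, such that
\begin{equation}\label{eq:A}
 A(k,\sigma)=V^{-1}(C-\ii kB)+O(|k|^2+|\sigma|).
\end{equation}
For $(k,\sigma)$ in this neighborhood with $\sigma\ne0$, the map $u\mapsto\bm a$
is a linear bijection from the solutions of \eqref{eq:problem} onto the solutions
of
\begin{equation}\label{eq:eig}
 A(k,\sigma)\bm a=\frac{k^2}{\sigma}\,\bm a .
\end{equation}
\end{proposition}

\begin{proof}
Let $k$ be so small that none of the $S(s_j)$ and $S(r\ell_j)$ vanishes. For any
$\bm a\in\CC^N$, the $3N$ equations \eqref{eq:rad}--\eqref{eq:gap} determine the
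$3N$ remaining unknowns one at a time, in the order
\[
 p_1,\ b_1,\ q_1,\ p_2,\ b_2,\ q_2,\ \dots,\ p_N,\ b_N,\ q_N .
\]
The only divisions are by $S(s_j)$, when the first equation of \eqref{eq:gap} is
solved for $q_j$. These unknowns are therefore linear forms in $\bm a$ whose
coefficients are analytic in $(k,\sigma)$, including at $\sigma=0$. Define
\[
 \bigl(A(k,\sigma)\bm a\bigr)_j=\frac{c(r\ell_j)\,p_j-q_j}{S(r\ell_j)},
 \qquad 1\le j\le N.
\]
The equations \eqref{eq:flux}, which are the only ones left, are then precisely
\eqref{eq:eig}.

To prove \eqref{eq:A}, write $\equiv$ for equality of linear forms in $\bm a$ up
to coefficients of size $O(|k|^2+|\sigma|)$. By \eqref{eq:cS}, the equations
\eqref{eq:rad}--\eqref{eq:gap} give
\begin{equation}\label{eq:traces}
 b_j\equiv a_j,\qquad
 p_{j+1}\equiv q_j\equiv\frac{a_{j+1}-a_j}{s_j}\quad(j<N),\qquad
 p_1=-\ii ka_1,\qquad q_N\equiv\ii ka_N .
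\end{equation}
Hence $(VA\bm a)_j\equiv p_j-q_j\equiv\bigl((C-\ii kB)\bm a\bigr)_j$.
\end{proof}

\section{Subwavelength resonances and capacitance matrix theory}\label{sec:sub}
A branch of resonances $\omega(\delta)$ is called \emph{subwavelength} if it tends
to $0$ in the limit under consideration, $\delta\to0$ or $\delta\to\infty$. We
shall find all resonances in a fixed disc about the origin, and hence all
subwavelength branches.

\subsection{Subwavelength eigenfrequencies}
The matrix $\mathcal C$ is self-adjoint and nonnegative for the inner product
defined by $V$, and it annihilates $(1,\dots,1)^\top$. For $j<N$, the $j$-th row
of $\mathcal C\bm a=\lambda\bm a$ determines $a_{j+1}$ from the preceding entries,
so an eigenvector is determined by its first entry. Thus $\mathcal C$ has $N$
simple eigenvalues
\[
 0=\lambda_1<\lambda_2<\dots<\lambda_N,
\]
with real eigenvectors $\bm a_i=(a_{i1},\dots,a_{iN})^\top$ that we may normalize
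by $a_{i1}=1$. Set
\begin{equation}\label{eq:beta}
 \beta_i=\frac{\bm a_i^\top B\bm a_i}{\bm a_i^\top V\bm a_i}
 =\frac{a_{i1}^2+a_{iN}^2}{r\sum_{j=1}^N\ell_ja_{ij}^2}>0,
 \qquad\text{so that}\qquad \beta_1=\frac{2}{r\sum_{j=1}^N\ell_j}.
\end{equation}
The following lemma is the usual first-order perturbation theory of a simple
eigenvalue (see \cite[Chapter~II]{Kato}). We include the argument.

\begin{lemma}\label{lem:eig}
Near $(0,0)$, the matrix $A(k,\sigma)$ has $N$ distinct analytic eigenvalues
$\Lambda_i(k,\sigma)$, with analytic eigenvectors
$\bm\phi_i=\bm a_i+O(|k|+|\sigma|)$. They satisfy
\begin{equation}\label{eq:Lambda}
 \Lambda_i(k,\sigma)=\lambda_i-\ii\beta_ik+O(|k|^2+|\sigma|),\qquad
 \Lambda_1(0,\sigma)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the equation $(A-\Lambda)\bm\phi=0$, with the first entry of $\bm\phi$
fixed to be $1$. At $k=\sigma=0$, its linearization about $(\lambda_i,\bm a_i)$ is
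$(\mu,\bm\psi)\mapsto(\mathcal C-\lambda_i)\bm\psi-\mu\bm a_i$, where $\psi_1=0$.
This map is injective, hence invertible: if its value is zero, multiplication by
$\bm a_i^\top V$ gives $\mu=0$, and then $\psi_1=0$ forces $\bm\psi=0$. The
implicit function theorem provides $\Lambda_i$ and $\bm\phi_i$, and the
$\Lambda_i$ are distinct by continuity. The expansion in \eqref{eq:Lambda} follows
on inserting \eqref{eq:A} into the identity
\[
 (\Lambda_i-\lambda_i)\,\bm a_i^\top V\bm\phi_i
 =\bm a_i^\top V(A-\mathcal C)\bm\phi_i .
\]
Finally, constants solve \eqref{eq:problem} when $k=0$, so $0$ is an eigenvalue of
$A(0,\sigma)$. It must be $\Lambda_1(0,\sigma)$, since the other $\Lambda_i$ do
not vanish near the origin.
\end{proof}

We can now prove the main theorem. Either determination of $\delta^{1/2}$ may be
used in its statement; changing it exchanges $\omega_i^+$ and $\omega_i^-$.

\begin{theorem}\label{thm:main}
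There is $R>0$ such that, for every $\delta\in\CC\setminus\{0\}$ with $|\delta|$
sufficiently small (respectively, large), the problem \eqref{eq:problem} has
exactly $2N$ resonances in the disc $|\omega|<R$. All of them are subwavelength,
and they are the following.
\begin{itemize}
\item The trivial resonance $\omega^*=0$.
\item One resonance $\omega_1$, analytic in $\delta$ (respectively, $\delta^{-1}$),
with
\begin{align*}
 \omega_1(\delta)&=-\frac{2\ii v\,\delta}{r^2\sum_{j=1}^N\ell_j}+O(\delta^2),
 &&\delta\to0,\\
 \omega_1(\delta)&=-\frac{2\ii v}{\delta\sum_{j=1}^N\ell_j}+O(\delta^{-2}),
 &&\delta\to\infty .
\end{align*}
\item For each $2\le i\le N$, two resonances $\omega_i^\pm$, analytic in
$\delta^{1/2}$ (respectively, $\delta^{-1/2}$), with
\begin{align*}
 \omega_i^\pm(\delta)&=\pm v\sqrt{\frac{\lambda_i\delta}{r}}
 -\frac{\ii v\,\delta}{2r^2}\,
  \frac{a_{i1}^2+a_{iN}^2}{\sum_{j=1}^N\ell_ja_{ij}^2}+O(\delta^{3/2}),
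 &&\delta\to0,\\
 \omega_i^\pm(\delta)&=\pm v\sqrt{\frac{\lambda_ir}{\delta}}
 -\frac{\ii v}{2\delta}\,
  \frac{a_{i1}^2+a_{iN}^2}{\sum_{j=1}^N\ell_ja_{ij}^2}+O(\delta^{-3/2}),
 &&\delta\to\infty .
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
Let $k$ and $\sigma\ne0$ be small; no relation between their sizes is assumed. By
Proposition \ref{prop:exact} and Lemma \ref{lem:eig}, $kv$ is a resonance if and
only if
\begin{equation}\label{eq:scalar}
 k^2=\sigma\Lambda_i(k,\sigma)\qquad\text{for some }1\le i\le N .
\end{equation}
We use the following case of the implicit function theorem. If $F$ is analytic
near $(0,0)$, then for small $z$ the equation $k=zF(k,z)$ has exactly one solution
in a small disc about $k=0$ that does not depend on $z$. This solution is analytic
in $z$ and equals $zF(0,0)+O(z^2)$. Indeed, the $k$-derivative of $k-zF(k,z)$ at
the origin is $1$.

First, let $i=1$. By \eqref{eq:Lambda}, we have $\Lambda_1=k\,h(k,\sigma)$ with
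$h$ analytic and $h(0,0)=-\ii\beta_1$. So \eqref{eq:scalar} says that $k=0$ or
$k=\sigma h(k,\sigma)$, and the latter equation has the unique small solution
\begin{equation}\label{eq:k1}
 k_1(\sigma)=-\ii\beta_1\sigma+O(\sigma^2).
\end{equation}

Next, let $i\ge2$ and write $\sigma=\varepsilon^2$. Since $\lambda_i>0$, the
function $\Lambda_i$ has an analytic square root
\begin{equation}\label{eq:g}
 g_i(k,\sigma)=\sqrt{\lambda_i}-\frac{\ii\beta_i}{2\sqrt{\lambda_i}}\,k
 +O(|k|^2+|\sigma|),
\end{equation}
and \eqref{eq:scalar} says that $k=\pm\varepsilon g_i(k,\varepsilon^2)$. With the
plus sign, the unique small solution is an analytic function
$k_i(\varepsilon)=\sqrt{\lambda_i}\,\varepsilon+O(\varepsilon^2)$. With the minus
sign, it is $k_i(-\varepsilon)$. Inserting $k_i(\varepsilon)$ into \eqref{eq:g}
gives
\begin{equation}\label{eq:ki}
 k_i(\varepsilon)=\varepsilon g_i\bigl(k_i(\varepsilon),\varepsilon^2\bigr)
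 =\sqrt{\lambda_i}\,\varepsilon-\frac{\ii\beta_i}{2}\,\varepsilon^2
 +O(\varepsilon^3).
\end{equation}

For small $\sigma\ne0$, the resonant wave numbers in a fixed small disc are thus
exactly $0$, $k_1(\sigma)$, and $k_i(\pm\varepsilon)$ for $2\le i\le N$. These $2N$
numbers are distinct, because $\beta_1\ne0$ and the $\lambda_i$ with $i\ge2$ are
positive and distinct. Multiplying \eqref{eq:k1} and \eqref{eq:ki} by $v$, and
using \eqref{eq:beta} and $\sigma=\delta/r$, proves the theorem for $\delta\to0$.
For $\delta\to\infty$, Lemma \ref{lem:dual} allows us to replace $\delta$ by
$r^2/\delta$ in this result.
\end{proof}

\subsection{Eigenmodes of the scattering problem}
Since the eigenvectors of $A$ are the nodal values of the modes, the profiles
found in \cite{FCA} and \cite[Theorem~4.6]{HLLS} follow at once.

\begin{corollary}\label{cor:modes}
Let $\delta\to0$, and let $\omega$ be $\omega_1$ (in which case $i=1$) or
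$\omega_i^\pm$. There is a unique solution of \eqref{eq:problem} with
$u(x_1^-)=1$. With $d_j=(a_{i,j+1}-a_{ij})/s_j$, it satisfies, uniformly in $x$,
\begin{align*}
 u&=a_{ij}+O(\delta^{1/2}), & u'&=O(\delta) &&\text{in }D_j,\\
 u&=a_{ij}+d_j(x-x_j^+)+O(\delta^{1/2}), & u'&=d_j+O(\delta^{1/2})
 &&\text{in }(x_j^+,x_{j+1}^-).
\end{align*}
\end{corollary}

\begin{proof}
Here $k=O(\delta^{1/2})$, and $k^2/\sigma$ is the simple eigenvalue
$\Lambda_i(k,\sigma)$. The normalized solution of \eqref{eq:eig} is therefore
$\bm a=\bm\phi_i=\bm a_i+O(\delta^{1/2})$. Insert this and \eqref{eq:traces} into
\eqref{eq:u} and its derivative.
\end{proof}

The modes for $\delta\to\infty$ are obtained from these by the map
$u\mapsto\tilde u$ of Lemma \ref{lem:dual}.

\section{Non-reciprocal system}\label{sec:gauge}
Following \cite{Skin} and \cite[Section~5]{HLLS}, we now replace the second line
of \eqref{eq:problem} by
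\begin{equation}\label{eq:gauge}
 u''+\gamma_ju'+r^2k^2u=0\quad\text{in }D_j,\qquad\gamma_j\in\R .
\end{equation}
Let $\gamma(x)$ equal $\gamma_j$ on $D_j$ and $0$ elsewhere. We use the standard
integrating factor $w(x)=\exp\int_{-\infty}^x\gamma$, and we write $w_0=1$,
$w_j=w(x_j^+)$, and $L_j=\int_{D_j}w$. In this section, \eqref{eq:VCB} is replaced
by
\[
 \bm a^\top V\bm a=r\sum_{j=1}^NL_ja_j^2,\qquad
 \bm a^\top C\bm a=\sum_{j=1}^{N-1}w_j\frac{(a_{j+1}-a_j)^2}{s_j},\qquad
 \bm a^\top B\bm a=a_1^2+w_Na_N^2 ,
\]
and $(\lambda_i,\bm a_i)$ are the eigenpairs of the new matrix
$\mathcal C=V^{-1}C$.

\begin{theorem}\label{thm:gauge}
For small $\delta\in\CC\setminus\{0\}$, the non-reciprocal problem has exactly
$2N$ resonances in a fixed disc about the origin. They are $\omega^*=0$ and
\begin{align*}
 \omega_1(\delta)&=-\frac{\ii v\,\delta}{r^2}\,\frac{1+w_N}{\sum_{j=1}^NL_j}
 +O(\delta^2),\\
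 \omega_i^\pm(\delta)&=\pm v\sqrt{\frac{\lambda_i\delta}{r}}
 -\frac{\ii v\,\delta}{2r^2}\,
  \frac{a_{i1}^2+w_Na_{iN}^2}{\sum_{j=1}^NL_ja_{ij}^2}+O(\delta^{3/2}),
 \qquad 2\le i\le N,
\end{align*}
which are analytic in $\delta$ and in $\delta^{1/2}$, respectively. Corollary
\ref{cor:modes} remains valid.
\end{theorem}

\begin{proof}
In $D_j$, the vector $(u,u')^\top$ is propagated over a distance $y$ by
\[
 \exp(yG_j)=\alpha_j(y)I+m_j(y)G_j,\qquad
 G_j=\begin{pmatrix}0&1\\-r^2k^2&-\gamma_j\end{pmatrix},
\]
where we used the Cayley--Hamilton theorem. The coefficients $\alpha_j$ and $m_j$
are the entries of the first row of the exponential, so they are entire in $k^2$.
At $k=0$, they equal $1$ and $\int_0^y\e^{-\gamma_jt}\,\mathrm dt$. With
$\alpha_j$ and $m_j$ evaluated at $y=\ell_j$, the equations \eqref{eq:res} and
\eqref{eq:flux} become
\[
 b_j=\alpha_ja_j+\sigma rm_jp_j,\qquad
 (\alpha_j-\gamma_jm_j)\,p_j-q_j=\frac{k^2}{\sigma}\,rm_ja_j .
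\]
The substitution in Proposition \ref{prop:exact} and the relations
\eqref{eq:traces} are unchanged, and we define $(A\bm a)_j$ as the left side of
the second equation divided by $rm_j$. At $k=0$, we have $w_jm_j=L_j$ and
$w_j(\alpha_j-\gamma_jm_j)=w_j\e^{-\gamma_j\ell_j}=w_{j-1}$. Hence
\[
 (VA\bm a)_j\equiv w_{j-1}p_j-w_jq_j\equiv\bigl((C-\ii kB)\bm a\bigr)_j ,
\]
and Proposition \ref{prop:exact} holds with the new matrices. The weights are
positive, and constants still solve the problem at $k=0$. Lemma \ref{lem:eig} and
the proof of Theorem \ref{thm:main} for $\delta\to0$ therefore apply word for
word, with $\beta_i=\bm a_i^\top B\bm a_i/\bm a_i^\top V\bm a_i$. The proof of
Corollary \ref{cor:modes} applies as well, since the propagator gives
$u=a_j+O(\delta)$ and $u'=O(\delta)$ in $D_j$ when $k^2=O(\delta)$.
\end{proof}

\begin{remark}
The matrix $\mathcal C$ is the one in \cite[Section~5.2]{HLLS}, and its left
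eigenvectors are $\bm a_i^\top V$. The formula for $\omega_i^\pm$ thus agrees with
\cite[Theorem~5.2]{HLLS}. The formula for $\omega_1$ in the arXiv version of that
theorem differs from ours. It appears to be misprinted, since in general it does
not reduce to the reciprocal formula as $\gamma\to0$.
\end{remark}

\section{Concluding remarks}
We have proved the capacitance matrix theorem for one-dimensional chains by
keeping $k^2/\sigma$ as an eigenvalue and eliminating the other unknowns. The
capacitance matrix and the radiative damping are then the Taylor coefficients
$A(0,0)=V^{-1}C$ and $\partial_kA(0,0)=-\ii V^{-1}B$ of a single analytic matrix.
The number $2N$ arises because each of its $N$ eigenvalues contributes two
resonances. The argument relies on the simplicity of the spectrum of
$\mathcal C$. This can fail for complex wave speeds \cite{NonHerm} and for the
frequency-dependent capacitance matrices of \cite{PartI}, and we have not treated
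those cases.

\end{document}
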